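# Interpolating Quantum Groups of Higher Generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig defined characters $\chi^0,\chi^1,\chi^2,\dots$ which lead from Weyl's characters, through those of the quantum group at a root of unity, to the modular ones. Lusztig and Williamson left open whether the $\chi^n$ are the simple characters of an object with an $n$-step Steinberg theorem. We construct such an object, as a highest weight category, for every root system and every $n$. For $GL_N$, $n=2$ and $p$ large, we construct one which also has translation functors and reduces modulo $p$ to the polynomial representations of $GL_N$. Both constructions use Bouayad's idea of a second deformation that turns the Frobenius quotient into a quantum group.

## 1. Introduction

Let $G$ be a simple, simply connected algebraic group, $X$ its weight lattice and $X^+$ the set of dominant weights. Fix an odd integer $\ell>1$, prime to $3$ in type $G_2$, and a primitive $\ell$-th root of unity $\zeta$. Every $\lambda\in X^+$ is uniquely $\alpha+\ell\nu$ with $\alpha$ restricted and $\nu\in X^+$. For $\varphi\in\mathbb Z[X]$, let $\varphi^{(1)}$ be obtained by multiplying all weights by $\ell$.

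Let $\chi^0_\lambda$ be Weyl's character, and $\chi^1_\lambda$ the character of the simple module $L_\zeta(\lambda)$ of Lusztig's quantum group $U_\zeta$. The quantum tensor product theorem [Lu1] is the case $n=1$ of
$$\chi^n_{\alpha+\ell\nu}=\chi^1_\alpha\cdot\big(\chi^{n-1}_\nu\big)^{(1)}.\tag{1}$$
For $n\ge2$ this formula defines the characters of *generation $n$* of [Lu3]. When $\ell=p$ is a large prime, they converge to the simple characters of $G$ in characteristic $p$.

Generations $0$ and $1$ come from algebras. Lusztig and Williamson [LW, Remark 2.1] record as an open problem whether generation $n$ comes from an object obeying a Steinberg theorem with $n$ steps. They suggest that type $A$ with $n=2$ might be reached by combining [RW] with Elias's deformed Cartan matrix [El]; see [ET, MR] for recent work on that deformation. They also predict generations $\theta^n$ of tilting characters, each a positive combination of the preceding one [LW, §2.2].

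We know of two partial answers. Angiono [Ang] constructs finite-dimensional algebras with a Steinberg factorization for $\mathfrak{sl}_2$. Yang and Zhao [YZ] construct quantum affine algebras from Morava $E$-theories, and show that in type $A$ certain of their simple modules have characters $\chi^n$. The characters alone can be obtained from a tensor product of small quantum groups and an enveloping algebra, with rescaled weights. We therefore require more: a highest weight category with poset $X^+$, whose standard objects have Weyl's characters, and which deforms flatly to the previous generation.

Our starting point is Bouayad's work on Langlands duality in rank one [Bo], which develops an idea of Frenkel and Hernandez [FH]. He deforms the quantum numbers a second time, in such a way that at a root of unity only the multiples of one integer $g$ are affected. The $g$-th powers of the generators then generate a quantum group in the new parameter, in place of an enveloping algebra. His new parameter is formal. We specialize it to a second root of unity.

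We first treat all types. For each $n\geq 1$ we construct a family $S^n_q$ over $\mathbb C[q^{\pm1}]$ which interpolates two consecutive generations (Theorem 3.3):
$$S^{n-1}\ \xleftarrow{\ \ q\to1\ \ }\ S^n_q\ \xrightarrow{\ \ q\to\zeta\ \ }\ S^n .$$
The simple characters of $S^n$ are exactly the $\chi^n_\lambda$.

We then treat $GL_N$. We construct a flat deformation of the Schur algebras of characteristic $p$ over $\mathbb Z_p[[t-1,c]]$. Let $\Phi_p$ be the $p$-th cyclotomic polynomial. For $p$ large, the simple characters along a maximal chain of primes are as follows (Theorems 6.2 and 6.3):
$$\begin{array}{ccccccc}(0)&\subset&(c)&\subset&(c,\Phi_p(t))&\subset&(c,t-1,p)\\[2pt] \chi^0&&\chi^1&&\chi^2&&\text{modular.}\end{array}$$

The scope of these results is the following.

- The algebras carry no coproduct. Already for $SL_2$, no pivotal Hopf algebra over $\mathbb C$ can have simple characters $\chi^n$ with $n\ge 2$ (Proposition 3.4).
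- The first construction is not claimed to have a reduction modulo $p$. We obtain that stronger property only in type $A$ for $n=2$.
- For tilting characters we prove the predicted positivity. We make no claim about the stabilization properties (4) and (5) of [LW, §2.2].

The paper is organized as follows.

- Section 2 collects standard facts on deformations.
- Section 3 gives the construction in all types.
- Section 4 defines the deformed Schur algebras.
- Section 5 establishes their properties. The central computation is Lemma 5.4, the counterpart of the main lemma of [Bo].
- Section 6 proves the two-step Steinberg theorem.

## Conventions

Modules are finitely generated over the base ring. A subscript $K$ denotes base change to $K$; when $K$ is a field we speak of a *fibre*. The poset $\Lambda$ is either $X^+$ or, for $GL_N$, the set of partitions with at most $N$ rows, with the dominance order. Such a partition $\alpha$ is *restricted* if $\alpha_r-\alpha_{r+1}<\ell$ for $1\le r\le N$, and (1) applies to it unchanged. The letter $\pi$ denotes a finite lower subset of $\Lambda$.

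## 2. Formal Deformations

### 2.1. Schur systems

**Definition 2.1.** A *Schur system* over a commutative ring $R$ consists of:

- $R$-algebras $S(\pi)$, with $S(\emptyset)=0$, and transitive surjections $S(\pi)\to S(\pi')$ for $\pi'\subset\pi$;
- compatible orthogonal idempotents $1_\mu\in S(\pi)$, indexed by weights and with sum $1$, which define the characters of modules;
- for each $\lambda\in\Lambda$, a left module $\Delta(\lambda)$ and a right module $\Delta'(\lambda)$ over $S(\le\lambda)$, both $R$-free of character $\chi^0_\lambda$, and a surjective pairing $\langle\,,\rangle:\Delta'(\lambda)\otimes_{S(\le\lambda)}\Delta(\lambda)\to R$.

We impose the following axiom.

**(H)** If $\lambda$ is maximal in $\pi$, the kernel of $S(\pi)\to S(\pi\smallsetminus\lambda)$ is isomorphic as a bimodule to $\Delta(\lambda)\otimes_R\Delta'(\lambda)$. The element $v\otimes v'$ acts on $\Delta(\lambda)$ by $w\mapsto\langle v',w\rangle v$, and on $\Delta'(\lambda)$ by $w'\mapsto\langle w',v\rangle v'$.

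The algebras $S(\pi)$ are then $R$-free, and the notion is stable under base change. Over a field, the kernels in (H) are heredity ideals. So the modules over the $S(\pi)$ form a highest weight category, with standard objects $\Delta(\lambda)$ and costandard objects $\nabla(\lambda)=\Delta'(\lambda)^*$. We write $L(\lambda)$, $P(\lambda)$ and $T(\lambda)$ for the simple, indecomposable projective and indecomposable tilting $S(\pi)$-modules. Their characters are unchanged by field extension, and $(P(\lambda):\Delta(\mu))=[\Delta(\mu):L(\lambda)]$.

The basic example is the system $S_q$ of generalized $q$-Schur algebras over $\mathbb C[q^{\pm1}]$, the quotients of Lusztig's modified quantum group [Lu2, Ch. 29], [Dot]. It is semisimple at $q=1$ and over $\mathbb C(q)$. The modules of $S_\zeta$ are the finite-dimensional $U_\zeta$-modules of type 1.

We use Ringel duality [Ri] in the following form. Suppose two split quasi-hereditary algebras over a field have the same poset. Suppose they have full tilting modules whose endomorphism algebras are isomorphic, compatibly with the labels of the summands. Then their highest weight categories are equivalent.

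### 2.2. Deformations of modules

Let $R$ be a complete noetherian local ring with maximal ideal $\mathfrak m$ and residue field $k$. Let $A$ be an $R$-algebra, free of finite rank. A *lift* of an $A_k$-module is an $R$-free $A$-module which reduces to it.

**Lemma 2.2.**

1) Let $M,M'$ be $R$-free $A$-modules with $\operatorname{Ext}^1_{A_k}(M_k,M'_k)=0$. Then $\operatorname{Hom}_A(M,M')$ is $R$-free and commutes with every base change $R\to K$, and $\operatorname{Ext}^1_{A_K}(M_K,M'_K)=0$.

2) An $A_k$-module with no self-extensions in degrees $1$ and $2$ has a lift, unique up to isomorphism.

*Proof.* Apply $\operatorname{Hom}_A(-,M')$ to a free resolution of $M$. The resulting complex of finite free $R$-modules computes Ext after any base change. After removing contractible summands, we may assume that its first two differentials vanish modulo $\mathfrak m$. Its term of degree $1$ is then zero, which proves 1).

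The obstruction to lifting from $R/\mathfrak m^j$ to $R/\mathfrak m^{j+1}$ lies in $\operatorname{Ext}^2\otimes\,\mathfrak m^j/\mathfrak m^{j+1}$. Uniqueness follows by lifting the identity map, using 1). ∎

**Corollary 2.3.** Let $S$ be a Schur system over $R$. A tilting $S_k$-module has a unique lift, and this lift is tilting in every fibre $K$. Hence $\operatorname{ch}T_k(\lambda)$ is $\operatorname{ch}T_K(\lambda)$ plus a nonnegative combination of the $\operatorname{ch}T_K(\mu)$ with $\mu<\lambda$.

*Proof.* Tilting modules have no self-extensions, and are characterized by the vanishing of $\operatorname{Ext}^1(\Delta(\mu),-)$ and $\operatorname{Ext}^1(-,\nabla(\mu))$. Apply Lemma 2.2. ∎

## 3. Quantum Groups with $n$ Steps in All Types

The semisimple quotient of $S_\zeta$ is built from the restricted modules and the classical Schur algebras. We replace the latter by an arbitrary Schur system, and reattach the radical through its standard modules. The multiplication rule is that of an inflation in the sense of König and Xi [KX].

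### 3.1. Definition

Choose compatible orthogonal idempotents $e_\lambda\in S_\zeta(\pi)$, with $e_\lambda$ primitive and attached to $L_\zeta(\lambda)$ for $\lambda\in\pi$, and zero otherwise. This is done by lifting successively along a cofinal chain of sets $\pi$. Put $e=\sum e_\lambda$. The basic algebra is
$$A(\pi)=eS_\zeta(\pi)e=\bigoplus_{\lambda\in\pi}\mathbb Ce_\lambda\oplus J(\pi),$$
where $J(\pi)$ is its radical.

Let $S$ be a Schur system over a $\mathbb C$-algebra $R$. For $\alpha$ restricted, $\pi_\alpha=\{\nu\in X^+:\alpha+\ell\nu\in\pi\}$ is a finite lower set. For $\lambda=\alpha+\ell\nu$, put
$$B(\pi)=\bigoplus_\alpha\operatorname{End}L_\zeta(\alpha)\otimes S(\pi_\alpha),\qquad D(\lambda)=L_\zeta(\alpha)\otimes\Delta(\nu),\qquad D'(\lambda)=L_\zeta(\alpha)^*\otimes\Delta'(\nu).$$
The modules $D'(\lambda)$ and $D(\lambda)$ are paired in the obvious way. We declare the pairing of $D'(\lambda)$ with $D(\mu)$ to be zero for $\lambda\ne\mu$. The algebras $B(\pi)$ satisfy (H) with $D,D'$ in place of $\Delta,\Delta'$.

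Define $1_\mu\in B(\pi)$ by giving weight $\beta+\ell\beta'$ to the tensor product of vectors of weights $\beta$ and $\beta'$. By (1), both $D(\lambda)$ and $D'(\lambda)$ have character $\chi^1_\lambda$.

**Definition 3.1.** Put
$$S^\sharp(\pi)=B(\pi)\ \oplus\bigoplus_{\mu,\nu\in\pi}D(\mu)\otimes e_\mu J(\pi)e_\nu\otimes D'(\nu).$$
The subalgebra $B(\pi)$ acts on the second summand through the outer factors. The product on the second summand is
$$(x\otimes a\otimes x')(y\otimes b\otimes y')=\langle x',y\rangle\ x\otimes ab\otimes y'.\tag{2}$$

The product is associative because the pairings are balanced over $B(\pi)$. The second summand is a nilpotent ideal.

**Proposition 3.2.** $S^\sharp$ is a Schur system over $R$, and its formation commutes with base change.

*Proof.* The transition maps come from those of $B$ and $J$. Put
$$\Delta^\sharp(\lambda)=\bigoplus_\mu D(\mu)\otimes e_\mu\Delta_\zeta(\lambda),\qquad \Delta'^\sharp(\lambda)=\bigoplus_\mu\Delta'_\zeta(\lambda)e_\mu\otimes D'(\mu).$$
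The algebra $B$ acts on the factors $D(\mu)$, and $x\otimes a\otimes x'$ sends $y\otimes m$ to $\langle x',y\rangle\, x\otimes am$. The right action is symmetric. Both modules have character
$$\sum_\mu[\Delta_\zeta(\lambda):L_\zeta(\mu)]\,\chi^1_\mu=\chi^0_\lambda .$$
Pair them by the product of the two pairings. Only the components $\mu=\lambda$ contribute, and the nilpotent ideal maps both modules into the other components. So the pairing is balanced and surjective.

Let $\lambda$ be maximal in $\pi$. The kernel of $A(\pi)\to A(\pi\smallsetminus\lambda)$ is $\bigoplus_{\mu,\nu}e_\mu\Delta_\zeta(\lambda)\otimes\Delta'_\zeta(\lambda)e_\nu$. Its $(\lambda,\lambda)$ component is $\mathbb Ce_\lambda$, and its other components make up the kernel for $J$. The kernel for $B$ is $D(\lambda)\otimes D'(\lambda)$. Hence the kernel for $S^\sharp$ is
$$\bigoplus_{\mu,\nu}D(\mu)\otimes e_\mu\Delta_\zeta(\lambda)\otimes\Delta'_\zeta(\lambda)e_\nu\otimes D'(\nu)=\Delta^\sharp(\lambda)\otimes\Delta'^\sharp(\lambda).$$
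An element $y\otimes y'$ of the kernel for $B$ kills $D(\mu)$ and $D'(\mu)$ for $\mu\ne\lambda$, and acts on $D(\lambda)$ and $D'(\lambda)$ through the pairing. It therefore multiplies and acts exactly as $y\otimes e_\lambda\otimes y'$ would under (2). Thus (H) for $S^\sharp$ follows from (H) for $S_\zeta$. The statement on base change is clear from the definition. ∎

### 3.2. The Steinberg theorem with $n$ steps

The quotient map $S^\sharp(\pi)\to B(\pi)$ makes $L_\zeta(\alpha)\otimes M$ an $S^\sharp$-module for every $S$-module $M$. We denote this module by $L_\zeta(\alpha)\otimes M^{(1)}$. The component $\alpha=0$ is a *Frobenius morphism* $S^\sharp(\pi)\twoheadrightarrow S(\pi_0)$.

Put $S^1_q=S_q$ and $S^{n}_q=(S^{n-1}_q)^\sharp$. Let $S^n$ be the specialization of $S^n_q$ at $q=\zeta$, and $S^0$ that of $S_q$ at $q=1$. Write $L^n(\lambda)$ for the simple modules of $S^n$, and $\theta^n_\lambda$ for its indecomposable tilting characters.

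**Theorem 3.3.** Let $n\ge1$.

1) The $S^n$-modules form a highest weight category with poset $X^+$ and standard characters $\chi^0_\lambda$.

2) For $\alpha$ restricted and $\nu$ dominant, $L^n(\alpha+\ell\nu)\simeq L_\zeta(\alpha)\otimes L^{n-1}(\nu)^{(1)}$. In particular $\operatorname{ch}L^n(\lambda)=\chi^n_\lambda$ for all $\lambda$.

3) At $q=1$, and over any field containing $\mathbb C(q)$, the algebra $S^n_q(\pi)$ becomes isomorphic to the scalar extension of $S^{n-1}(\pi)$, compatibly with standard modules.

4) Each $\theta^n_\lambda$ is a nonnegative integer combination of the $\theta^{n-1}_\mu$.

*Proof.* Point 1) is Proposition 3.2.

For $n=1$, point 2) is Lusztig's theorem. For $n\ge2$ we have $S^n=(S^{n-1})^\sharp$. The kernel of the map to $B(\pi)$ is nilpotent, so the simple modules are those of $B(\pi)$. These are the stated tensor products, and their labels are their highest weights.

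For $n=1$, the algebras in 3) are split semisimple, with simple modules of equal dimensions. Now let $S$ be a semisimple Schur system over a field $K\supset\mathbb C$. Then $D'(\mu)=D(\mu)^*$ and $B(\pi)=\bigoplus_\mu\operatorname{End}D(\mu)$, so
$$S^\sharp(\pi)=\bigoplus_{\mu,\nu}D(\mu)\otimes e_\mu A(\pi)e_\nu\otimes D(\nu)^* .$$
This algebra has basic algebra $A(\pi)_K$ and simple modules of dimensions $\dim L_\zeta(\mu)$. It is therefore isomorphic to $S_\zeta(\pi)_K$, with the same labels. This proves the case $n=2$. The general case follows by applying $\sharp$, since over a field the algebra $S^\sharp(\pi)$ depends, up to isomorphism, only on the labelled quasi-hereditary algebras $S(\pi_\alpha)$.

Point 4) follows from 3) and Corollary 2.3, applied over $\mathbb C[[q-\zeta]]$. ∎

The next statement explains the absence of a coproduct.

**Proposition 3.4.** Let $G=SL_2$ and $n\ge2$. No pivotal tensor category over $\mathbb C$ has as its Grothendieck ring the character ring of $G$, with simple classes $\chi^n_a$.

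*Proof.* Suppose there is one, with simple objects $L(a)$, and put $V=L(1)$. Duality induces an automorphism of the polynomial ring $\mathbb Z[\chi^n_1]$ permuting the simple classes, so all $L(a)$ are self-dual.

For $0<a<\ell-1$, the factors of $L(a)\otimes V$ are $L(a\pm1)$. If $L(a)$ is a summand of $L(a-1)\otimes V$, then by adjunction $L(a-1)$ is both a subobject and a quotient of $L(a)\otimes V$, which therefore splits. By induction $L(\ell-1)$ is a summand of $L(\ell-2)\otimes V$, with multiplicity one.

Put $M=L(\ell-1)\otimes V$. The spaces of maps $L(\ell-2)\to M$ and $M\to L(\ell-2)$ are thus lines, and a suitable composite has trace $\dim L(\ell-1)$. The factors of $M$ are $L(\ell)$ and twice $L(\ell-2)$. If $L(\ell-2)$ split off, its complement would have length two and would provide a further map. Hence $\dim L(\ell-1)=0$.

The categorical dimension is evaluation of characters at some $z\in\mathbb C^\times$, so $z^{2\ell}=1$. The same argument applied to the objects $L(\ell a)$ gives $\dim L(\ell(\ell-1))=0$. But this dimension is $\pm\ell$. ∎

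## 4. Definition of the Interpolating Schur Algebras

From now on $G=GL_N$ with $N\ge2$, and $\ell=p\ge N+2$ is prime. Put
$$k=\mathbb F_p,\qquad \mathcal R=\mathbb Z_p[[u,c]],\qquad \mathcal O=\mathcal R/(c),\qquad t=1+u .$$
Let $\mathfrak m$ be the maximal ideal and $\mathbb F$ the fraction field of $\mathcal R$. Let $V=k^N$ be the natural module.

### 4.1. The deformed Hecke algebras

Following [Bo], put $\{a\}=1$ if $p$ divides $a$, and $\{a\}=0$ otherwise. We deform the step from $a-1$ to $a$ only when $\{a\}=1$:
$$f_a(y)=t^{\{a\}}y+\{a\}\,c,\qquad\gamma(0)=0,\qquad\gamma(a)=f_a(\gamma(a-1)).$$
Thus $\gamma(pm+j)=c\,(t^m-1)/(t-1)$ for $0\le j<p$. An integer $a$ is determined by its residue together with $\gamma(a)$.

For $i,j\in\mathbb Z/p$, put $Q_{ii}=0$ and
$$Q_{i,i+1}(y,y')=Q_{i+1,i}(y',y)=y'-f_{i+1}(y),$$
and put $Q_{ij}=1$ in the remaining cases.

**Definition 4.1.** Let $H_d$ be the cyclotomic quiver Hecke algebra [KL, Ro] over $\mathcal R$ attached to these polynomials. Its generators are orthogonal idempotents $e(\mathbf i)$, $\mathbf i\in(\mathbb Z/p)^d$, with sum $1$, and elements $y_1,\dots,y_d,\psi_1,\dots,\psi_{d-1}$. The $y_r$ commute with each other and with the $e(\mathbf i)$. The element $\psi_r$ commutes with $y_s$ for $s\ne r,r+1$, and with $\psi_s$ for $|r-s|>1$. The other relations are
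$$\psi_re(\mathbf i)=e(s_r\mathbf i)\psi_r,\qquad \psi_r^2e(\mathbf i)=Q_{i_r,i_{r+1}}(y_r,y_{r+1})e(\mathbf i),$$
$$(\psi_ry_{r+1}-y_r\psi_r)e(\mathbf i)=(y_{r+1}\psi_r-\psi_ry_r)e(\mathbf i)=\delta_{i_r,i_{r+1}}e(\mathbf i),$$
$$(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\mathbf i)=\delta_{i_r,i_{r+2}}\frac{Q_{i_r,i_{r+1}}(y_r,y_{r+1})-Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})}{y_r-y_{r+2}}\,e(\mathbf i),$$
together with $y_1=0$, and $e(\mathbf i)=0$ for $i_1\ne N$.

The parameter $t$ is the one studied in [Ka, AIP]. We use three known results.

- $H_d$ is a finitely generated $\mathcal R$-module [KK, §4].
- We have $H_d\otimes k\simeq k\mathfrak S_d$. At $t=1$, $c=0$, over $\mathbb Q_p(\zeta)$, the algebra $H_d$ becomes the Iwahori–Hecke algebra $\mathcal H_d(\zeta)$ [BK1]. The $e(\mathbf i)$ become the projectors onto the generalized eigenspaces of the Jucys–Murphy elements, with residues shifted by $N$. The formulas relating $\psi_r$ and the $r$-th Coxeter generator are the same for all $r$ and involve only positions $r,r+1$.
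- For $c=0$ the algebra $H_d$ is graded, with $\mathcal O$ in degree $0$. If $f$ is a primitive idempotent of degree $0$ in $\mathcal H_d(\zeta)$, then $f\mathcal H_d(\zeta)f$ is nonnegatively graded and one-dimensional in degree $0$. This follows from the graded decomposition numbers in characteristic zero [BK2] and graded cellularity [HM].

### 4.2. Seminormal modules

We define the *content* of the box in row $r$ and column $s$ to be $N+s-r$. For a partition $\lambda$ of $d$, let $Y_\lambda$ be the $\mathbb F$-space with basis $v_{\mathsf T}$ indexed by the standard tableaux of shape $\lambda$. We set $v_{\mathsf T}=0$ for nonstandard $\mathsf T$. Let $e(\mathbf i)$ project onto the tableaux with residue word $\mathbf i$. If the entries $r$ and $r+1$ of $\mathsf T$ have contents $a$ and $a'$, put $y_rv_{\mathsf T}=\gamma(a)v_{\mathsf T}$ and
$$\psi_rv_{\mathsf T}=\begin{cases}(v_{\mathsf T}+v_{s_r\mathsf T})/(\gamma(a')-\gamma(a))&\text{if }a'\equiv a,\\ (\gamma(a')-\gamma(a+1))\,v_{s_r\mathsf T}&\text{if }a'\equiv a+1,\\ v_{s_r\mathsf T}&\text{otherwise.}\end{cases}\tag{3}$$
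This is a seminormal form for a content system in the sense of Evseev and Mathas [EM]. We include the verification.

**Proposition 4.2.** The $Y_\lambda$ are $H_d$-modules. The algebra $H_d$ is free of rank $d!$, and $H_d\otimes\mathbb F=\prod_\lambda\operatorname{End}Y_\lambda$.

*Proof.* Take a finite set of distinct integers. On the space spanned by all its orderings, formulas (3) satisfy the non-cyclotomic relations: they describe the polynomial representation of [KL, Ro] evaluated at the corresponding points. An ordering in which $a$ precedes $a+1$ is never sent to one in which it follows. So the orderings with a prescribed order on each pair $\{a,a+1\}$ span a subquotient.

Three consecutive entries of a standard tableau have distinct contents. A permutation of them keeps the tableau standard exactly when it preserves the order on these pairs. Hence the relations involving at most three consecutive positions hold on $Y_\lambda$. The others are immediate, since $\gamma(N)=0$.

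The $v_{\mathsf T}$ have distinct joint eigenvalues for the $e(\mathbf i)$ and $y_r$. The coefficient of $v_{s_r\mathsf T}$ in (3) is nonzero when $s_r\mathsf T$ is standard. So the $Y_\lambda$ are absolutely simple and pairwise distinct, and $\dim H_d\otimes\mathbb F\ge d!$. By Nakayama's lemma $H_d$ is generated by $d!$ elements. Both assertions follow. ∎

### 4.3. The deformed tensor space

The weight spaces $M^\mu$ of $V^{\otimes d}$ are permutation modules on Young subgroups. By Mackey's formula, $\operatorname{Ext}^i(M^\mu,M^\nu)$ is a sum of groups $H^i(\mathfrak S_\eta,k)$, with $\mathfrak S_\eta$ a Young subgroup. These vanish for $i=1,2$, because the abelianization and the Schur multiplier of $\mathfrak S_\eta$ are $2$-groups. By Lemma 2.2, each $M^\mu$ has a unique lift $\mathbf M^\mu$ to $H_d$.

**Definition 4.3.** Put $\mathbf V_d=\bigoplus_\mu\mathbf M^\mu$. The *interpolating Schur algebra* is $\mathbf S(d)=\operatorname{End}_{H_d}(\mathbf V_d)$, and $1_\mu$ is the projection onto $\mathbf M^\mu$.

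## 5. Properties of the Interpolating Schur Algebras

### 5.1. Double deformation

**Proposition 5.1.**

1) $\mathbf S(d)$ is $\mathcal R$-free and reduces to the Schur algebra $S_k(N,d)$. Its quotients by the idempotents $1_\lambda$, $\lambda\in\Lambda\smallsetminus\pi$, form a Schur system.

2) $\mathbf V_d$ is a full tilting module in every fibre. Its endomorphism algebra is free, commutes with base change, and is a quotient of $H_d$.

3) For $\lambda\in\Lambda$, the multiplicity of $\Delta(\lambda)$ in $e(\mathbf i)\mathbf V_d$ is the number of standard $\lambda$-tableaux with residue word $\mathbf i$.

4) The $e(\mathbf i)$ with $\mathbf i$ beginning with $(N,N-1,\dots,0)$ kill $\mathbf V_d$. Only the $Y_\lambda$ with $\lambda\in\Lambda$ occur in $\mathbf V_d\otimes\mathbb F$.

*Proof.* The first assertion of 1) is Lemma 2.2. Suppose the quotient $\mathbf S(\pi)$ is free and $\lambda$ is maximal in $\pi$. Modulo $\mathfrak m$, the element $1_\lambda$ is a primitive idempotent generating a heredity ideal. So $1_\lambda\mathbf S(\pi)1_\lambda=\mathcal R$, and the multiplication
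$$\mathbf S(\pi)1_\lambda\otimes1_\lambda\mathbf S(\pi)\to\mathbf S(\pi)$$
is split injective over $\mathcal R$. This gives (H) and the freeness of $\mathbf S(\pi\smallsetminus\lambda)$. We conclude by descending induction.

Since $p>N$, the exterior powers of $V$ are summands of its tensor powers, so $V^{\otimes d}$ is a full tilting module. The map $k\mathfrak S_d\to\operatorname{End}_G(V^{\otimes d})$ is onto [DP]. Point 2) follows from Lemma 2.2, Corollary 2.3 and Nakayama's lemma.

Point 3) can be checked over $k$. There the last Jucys–Murphy element acts on $V^{\otimes(d-1)}\otimes V$ by $\Omega=\sum e_{ab}\otimes e_{ba}$. The operator $\Omega+N$ acts on each Weyl factor of $\Delta(\lambda)\otimes V$ by the content of the added box.

Since $p>N+1$, the word of a standard tableau begins with $(N,\dots,0)$ exactly when its first $N+1$ entries lie in the first column. Such a tableau of shape $\lambda$ exists exactly when $\lambda\notin\Lambda$. So 4) follows from 3). ∎

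### 5.2. Translation functors

Let $\sigma\in\Lambda$ have size $r$. The module $T_k(\sigma)$ is cut out of $V^{\otimes r}$ by an idempotent of $k\mathfrak S_r$. Consider the subalgebra of $H_{d+r}$ generated by the $y_s,\psi_s$ with $s>d$, and by the idempotents prescribing the last $r$ residues. It is finite over $\mathcal R$, it commutes with $H_d$, and its image in $k\mathfrak S_{d+r}$ contains $k\mathfrak S_r$. So the idempotent lifts to an idempotent $z$ of this subalgebra. We may also multiply $z$ by a central idempotent of $H_{d+r}$.

By uniqueness of lifts, the restriction of $\mathbf V_{d+r}$ to $H_d$ is a sum of copies of $\mathbf V_d$. Hence the bimodule
$$\mathbf B=\operatorname{Hom}_{H_d}(\mathbf V_d,\,z\mathbf V_{d+r})$$
is projective as a right $\mathbf S(d)$-module. It defines an exact functor $\Psi=\mathbf B\otimes_{\mathbf S(d)}-$ in every fibre. Over $k$ this functor is $-\otimes T_k(\sigma)$, followed by the chosen projection. Since $\Psi\Delta(\lambda)$ is $\mathcal R$-free, *the effect of $\Psi$ on characters is the same in all fibres*.

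Let $\Gamma\subset\Lambda$ be a set of partitions of $d$. Let $\mathbf S_\Gamma$ be the quotient of $\mathbf S(d)_{\mathcal O}$ by its primitive idempotents with label outside $\Gamma$.

**Lemma 5.2.** A module over a fibre of $\mathbf S(d)_{\mathcal O}$ factors through $\mathbf S_\Gamma$ if and only if its character lies in the span of the $\operatorname{ch}L_k(\lambda)$, $\lambda\in\Gamma$.

*Proof.* If $f$ is a primitive idempotent with label $\lambda$, then $\dim fM$ is the coefficient of $\operatorname{ch}L_k(\lambda)$ in $\operatorname{ch}M$. This holds for standard modules by freeness, and they span the Grothendieck group. ∎

**Lemma 5.3.** Suppose that $\mathbf S_\Gamma$ and $\mathbf S_{\Gamma'}$ are $\mathcal O$-free, and that $\Psi$ restricts to an equivalence between their module categories over $k$. Then it does so in every fibre.

*Proof.* The bimodule $\mathbf B\otimes_{\mathbf S(d)}\mathbf S_\Gamma$ is projective on the right, hence $\mathcal O$-free. The idempotents with label outside $\Gamma'$ kill its reduction, so they kill it. Its reduction is a Morita bimodule. It is therefore a progenerator over $\mathbf S_\Gamma$. The map from $\mathbf S_{\Gamma'}$ to its endomorphism algebra is a map of free modules which is bijective over $k$, so it is bijective. ∎

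For example, take $\sigma=(1^N)$, let $\Gamma$ contain all labels, and let $\Gamma'$ be the lower set $\{\lambda:\lambda_N\ge1\}$. We obtain, in every fibre $K$ of $\mathcal O$,
$$\operatorname{ch}L_K(\lambda+(1^N))=\det\cdot\operatorname{ch}L_K(\lambda).\tag{4}$$

### 5.3. Interpolation

We now show that the steps taken over one full period generate a Hecke algebra with parameter $t$. For $t=1$ and $c=0$, the elements $\tau_j$ below are the brick intertwiners of Kleshchev, Mathas and Ram [KMR]. That a Hecke algebra should replace the symmetric group is also suggested by [El].

Put $\kappa=(p-1)(N,N-1,\dots,1)$ and $\boldsymbol\delta=(0,1,\dots,p-1)$. The partition $\kappa$ is restricted and is a $p$-core. The elements of $\Lambda$ with core $\kappa$ are the $\kappa+p\nu$, $\nu\in\Lambda$, and they label a sum of blocks. The module $\mathrm{St}=L_k(\kappa)=\Delta_k(\kappa)$ is a determinant twist of the Steinberg module. Weyl's formula gives $\chi^0_{\kappa+p\nu}=\chi^0_\kappa\,(\chi^0_\nu)^{(1)}$.

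Let $d=|\kappa|+pw$. Let $\epsilon\in H_d$ be the sum of the $e(\mathbf i\boldsymbol\delta^w)$, where $\mathbf i$ runs over the words with the same multiset of residues as $\kappa$.

In each of the first $N$ rows of $\kappa+p\nu$, the next box has residue $0$. So a standard tableau with at most $N$ rows and word $\mathbf i\boldsymbol\delta^w$ consists of a $\kappa$-tableau followed by $w$ strips of $p$ boxes, each in a single row. The strips are recorded by a standard tableau $\mathsf S$ of shape $\nu\in\Lambda$. A box of $\mathsf S$ of content $m$ corresponds to a strip with contents $pm,\dots,pm+p-1$. We fix the $\kappa$-tableau and write $v_{\mathsf S}$ for the corresponding basis vector of $\epsilon Y_{\kappa+p\nu}$.

Choose a reduced word for the shortest permutation sorting $\boldsymbol\delta\boldsymbol\delta$ into $(0,0,1,1,\dots,p-1,p-1)$. Let $\psi_\downarrow$ be the corresponding product of generators, and $\psi_\uparrow$ the same product in reverse order. Let $\tau_j\in\epsilon H_d\epsilon$ be the element
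$$\psi_\uparrow\,\psi_1\psi_3\cdots\psi_{2p-1}\,\psi_\downarrow,$$
placed on the $j$-th and $(j+1)$-th copies of $\boldsymbol\delta$.

**Lemma 5.4.** If the entries $j$ and $j+1$ of $\mathsf S$ have contents $m$ and $m'$, then
$$\tau_jv_{\mathsf S}=\frac{t^{m'}-t^{m+1}}{t^{m'}-t^{m}}\,\big(v_{\mathsf S}+v_{s_j\mathsf S}\big).\tag{5}$$

*Proof.* The function $\gamma$ takes constant values $x=\gamma(pm)$ and $x'=\gamma(pm')$ on the two strips. These are distinct, since $m\ne m'$.

The element $\psi_\downarrow$ moves the box of residue $i'$ in the first strip past the box of residue $i$ in the second, for all $0\le i<i'\le p-1$. By (3), only the pair $(i',i)=(p-1,0)$ contributes a factor other than $1$, namely $x'-\gamma(pm+p)$. This vanishes when $m'=m+1$, as does the right side of (5). Otherwise none of these exchanges involves consecutive contents, so all intermediate tableaux are standard.

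Next, $\psi_1\psi_3\cdots\psi_{2p-1}$ produces $(x'-x)^{-p}$ times a sum of $2^p$ basis vectors. They are indexed by the set of residues at which the two strips are exchanged.

Finally we apply $\psi_\uparrow$. If that set is neither empty nor full, one copy of $\boldsymbol\delta$ in the resulting filling meets both strips. The filling is then nonstandard, and the term vanishes. For the empty set, the $p-1$ pairs $(i,i+1)$ contribute $(x-x')^{p-1}v_{\mathsf S}$. For the full set they contribute $(x'-x)^{p-1}v_{s_j\mathsf S}$.

Since $p$ is odd, both coefficients in $\tau_jv_{\mathsf S}$ equal $(x'-\gamma(pm+p))/(x'-x)$. This is (5). ∎

Formula (5) says that the elements $h_j=t-\tau_j$ act by Hoefsmit's seminormal representation of shape $\nu$ of the Hecke algebra $\mathcal H_w(t)$, with $(h_j-t)(h_j+1)=0$ [Ho]. Indeed, (5) is the Demazure–Lusztig operator
$$g\mapsto(1+s_j)\Big(\frac{z_{j+1}-tz_j}{z_{j+1}-z_j}\,g\Big)$$
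evaluated at the points $z=t^{\text{content}}$, as in the proof of Proposition 4.2.

Let $S_t(w)$ be the Dipper–James Schur algebra of $GL_N$ in degree $w$ over $\mathcal R$, with simple modules $L_{t,K}(\nu)$ in the fibre $K$ [Don].

**Proposition 5.5.** In every fibre $K$, the sum of blocks of $\mathbf S(d)_K$ with core $\kappa$ is equivalent, as a highest weight category, to the modules over $S_t(w)_K$, with $\kappa+p\nu$ corresponding to $\nu$. In particular
$$\operatorname{ch}L_K(\kappa+p\nu)=\chi^0_\kappa\cdot\big(\operatorname{ch}L_{t,K}(\nu)\big)^{(1)}.$$

*Proof.* Choose an idempotent $\epsilon_0$ in the block of $\kappa$ in $H_{|\kappa|}$ which cuts out a lift of $\mathrm{St}$. Put $E=\operatorname{End}_{\mathbf S(d)}(\epsilon_0\epsilon\mathbf V_d)$. Let $E'$ be the endomorphism algebra of the tensor space of $S_t(w)$. Both are free. As in Proposition 5.1, $E'$ is a quotient of $\mathcal H_w(t)$, and over $\mathbb F$ it retains the representations with at most $N$ rows.

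The $\tau_j$ commute with $\epsilon_0$, and relations in $E$ can be checked over $\mathbb F$. By Proposition 5.1(4) and Lemma 5.4, the rule $h_j\mapsto t-\tau_j$ defines a homomorphism $E'\to E$. We compute its reduction.

Let $F_i$ be the generalized $i$-eigenspace of $\Omega+N$ on $-\otimes V$, and put $F=F_{p-1}\cdots F_0$. The reduction of $\epsilon_0\epsilon\mathbf V_d$ is $F^w(\mathrm{St})$. The Lie algebra of $G$ acts trivially on a Frobenius twist $Z^{(1)}$. So the isomorphism
$$(M\otimes Z^{(1)})\otimes V^{\otimes r}\simeq(M\otimes V^{\otimes r})\otimes Z^{(1)}$$
commutes with the operators $\Omega$ and with $\mathfrak S_r$, hence with the quiver Hecke generators.

By Proposition 5.1(3), $F(\mathrm{St})=\Delta_k(\kappa+p(1))=\mathrm{St}\otimes V^{(1)}$. Iterating gives
$$F^w(\mathrm{St})\simeq\mathrm{St}\otimes(V^{\otimes w})^{(1)} .$$
Under this isomorphism, each $\tau_j$ acts in positions $j,j+1$ by one and the same element $\bar\tau\in\operatorname{End}_G(V\otimes V)$.

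To find $\bar\tau$, take $w=2$. Then $E$ has rank two, so both shapes $\nu=(2)$ and $\nu=(1,1)$ occur over $\mathbb F$. By (5), $\tau_1/(1+t)$ is a nonzero idempotent, and so is its reduction $\bar\tau/2$. This reduction factors through $F_{p-1}^2\cdots F_0^2(\mathrm{St})$, which has no Weyl factor $\Delta_k(\kappa+p(2))$. Therefore $\bar\tau/2$ is the projection onto $\bigwedge^2V$, and $1-\bar\tau$ is the flip.

So $E'\to E$ reduces to the natural isomorphism
$$\operatorname{End}_G(V^{\otimes w})\simeq\operatorname{End}_G\big(\mathrm{St}\otimes(V^{\otimes w})^{(1)}\big),$$
and is itself an isomorphism. It matches the idempotent of $T_k(\nu)$ with that of $T_k(\kappa+p\nu)$. In a fibre $K$, each of these idempotents splits into one with the same label and others with smaller labels (Corollary 2.3). By induction the labels also match over $K$. Ringel duality gives the equivalence, and the character formula follows from the equality of decomposition numbers. ∎

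## 6. The Two-Step Steinberg Theorem

We first show that the second deformation changes no character as long as $t$ is generic. The grading argument in Step 2 is due to Kashiwara [Ka].

**Proposition 6.1.** Over the fraction field of $\mathcal O$, the simple and indecomposable tilting characters of $\mathbf S(d)$ are those of the quantum group, $\chi^1_\lambda$ and $\theta^1_\lambda$.

*Proof.* Let $K_1=\mathbb Q_p(\zeta)$, viewed as the fibre at $t=1$. Put $R=K_1[[u]]\supset\mathcal O$, with fraction field $K$. It suffices to prove the statement over $K$.

*Step 1: the fibre at $t=1$.* The algebra $\mathcal H_d(\zeta)$ maps onto the endomorphism algebra of the tensor space of $U_\zeta(\mathfrak{gl}_N)$. The kernel is generated by the sign idempotent on the first $N+1$ letters, and is zero if $d\le N$ [DPS, Hä]. This idempotent is the sum of the $e(\mathbf i)$ in Proposition 5.1(4). So the same quotient maps onto $\operatorname{End}_{\mathbf S(d)}(\mathbf V_d)_{K_1}$. Both algebras have dimension $\sum_{\lambda\in\Lambda}(\dim Y_\lambda)^2$, so they are isomorphic.

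To compare labels, let $\mathbf i_\lambda$ be the residue word of $\lambda\in\Lambda$ filled column by column. Each column gives a decreasing string of fewer than $p$ residues, which can only add a vertical strip. So every shape with word $\mathbf i_\lambda$ is at most $\lambda$. In both tensor spaces, therefore, the label of an indecomposable summand is the least $\lambda$ for which it occurs in the image of $e(\mathbf i_\lambda)$. By Ringel duality, the modules over $\mathbf S(d)_{K_1}$ form a highest weight category equivalent to that of polynomial $U_\zeta(\mathfrak{gl}_N)$-modules of degree $d$.

*Step 2: tilting modules.* Write $T_{K_1}(\lambda)=f(\mathbf V_d)_{K_1}$, with $f$ a primitive idempotent of degree $0$. Lift $f$ to an idempotent of degree $0$ in $(H_d)_R$. The algebra $f(H_d)_Rf$ is graded free, with the same graded rank as $f\mathcal H_d(\zeta)f$. So $f(H_d)_Kf$ is nonnegatively graded and one-dimensional in degree $0$, hence local. It maps onto the endomorphism algebra of $f(\mathbf V_d)_K$, which is therefore indecomposable. Thus $\operatorname{ch}T_K(\lambda)=\theta^1_\lambda$.

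*Step 3: simple modules.* Finite-dimensional $U_\zeta(\mathfrak{gl}_N)$-modules have projective covers, and these are tilting [APW, An]. Choose $b$ such that the projective covers of the $L_\zeta(\lambda+(b^N))$ are polynomial for all $\lambda\in\Lambda$ of size $d$.

By Step 1, each $P_{K_1}(\lambda+(b^N))$ is tilting. Its unique lift to $R$ is projective, and by Step 2 it stays indecomposable over $K$. By reciprocity, the decomposition numbers indexed by the lower set $\{\lambda+(b^N)\}$ are the same over $K$ and $K_1$. Hence $\operatorname{ch}L_K(\lambda+(b^N))=\chi^1_{\lambda+(b^N)}$, and (4) finishes the proof. ∎

We now impose the following hypothesis. By Andersen, Jantzen and Soergel [AJS], it holds for all $p$ beyond a bound depending on $N$.

**(L)** For every restricted $\alpha\in\Lambda$, one has $\operatorname{ch}L_k(\alpha)=\chi^1_\alpha$.

**Theorem 6.2.** Assume (L). Let $K$ be any fibre of $\mathcal O$ and let $\alpha$ be restricted. There is an exact equivalence from the modules over $S_t(w)_K$ onto a Serre subcategory of the modules over $\mathbf S(|\alpha|+pw)_K$, which takes a module of character $\varphi$ to one of character $\chi^1_\alpha\,\varphi^{(1)}$. In particular, for all $\nu\in\Lambda$,
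$$\operatorname{ch}L_K(\alpha+p\nu)=\chi^1_\alpha\cdot\big(\operatorname{ch}L_{t,K}(\nu)\big)^{(1)}.$$

*Proof.* Let $\Gamma=\{\alpha+p\nu\}$ and $\Gamma'=\{\kappa+p\nu\}$, where $\nu\in\Lambda$ has size $w$. We check the hypotheses of Lemma 5.3.

Let $G_1$ be the Frobenius kernel. Since $p$ is odd, $\operatorname{Ext}^1_{G_1}(L_k(\alpha),L_k(\alpha))=0$ [Ja, II.12.9]. Together with Steinberg's theorem, this shows that $Z\mapsto L_k(\alpha)\otimes Z^{(1)}$ is an equivalence from polynomial modules of degree $w$ onto the modules over $(\mathbf S_\Gamma)_k$. So $(\mathbf S_\Gamma)_k\simeq\operatorname{End}L_k(\alpha)\otimes S_k(N,w)$, and by (L) its dimension is
$$\sum_\nu\big(\dim L_\zeta(\alpha+p\nu)\big)^2 .\tag{6}$$

Over the fraction field of $\mathcal O$, Proposition 6.1 and (L) show that the simple module labelled $\alpha+p\nu$ has the character of $L_k(\alpha)\otimes\Delta_k(\nu)^{(1)}$. By Lemma 5.2 it factors through $\mathbf S_\Gamma$. These modules are absolutely simple and distinct, so the generic rank of $\mathbf S_\Gamma$ is at least (6). By Nakayama's lemma, $\mathbf S_\Gamma$ is free. The algebra $\mathbf S_{\Gamma'}$ is free because it is a sum of blocks.

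Let $\Psi$ be the functor attached to the partition $\sigma=\kappa-\alpha$ and to the projection onto the blocks with core $\kappa$. The module $L_k(\alpha)\otimes T_k(\sigma)$ has highest weight $\kappa$, with multiplicity one. Since $\kappa$ is alone in its block, this module is $\mathrm{St}\oplus C$, where the factors $L_k(\mu)$ of $C$ satisfy $|\mu|=|\kappa|$ and $\mu\ne\kappa$. No such $\mu$ has restricted part $\kappa$. So $C\otimes Z^{(1)}$ has no factor labelled by $\Gamma'$, and
$$\Psi\big(L_k(\alpha)\otimes Z^{(1)}\big)=\mathrm{St}\otimes Z^{(1)},\tag{7}$$
naturally in $Z$. Thus $\Psi$ is an equivalence over $k$, and by Lemma 5.3 it is one over $K$.

Compose its inverse with the equivalence of Proposition 5.5. By Lemma 5.2, the characters of $(\mathbf S_\Gamma)_K$-modules have the form $\chi^1_\alpha\varphi^{(1)}$. By (7), $\Psi$ sends such a character to $\chi^0_\kappa\varphi^{(1)}$, in every fibre. This gives the effect on characters. Simple modules go to simple modules, and these are identified by their highest weights. ∎

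Let $\mathbf S^{(2)}$ be the fibre of the algebras $\mathbf S(d)$ at $c=0$, $t=\zeta$, over $\mathbb Q_p(\zeta)$. Write $\vartheta^2_\lambda$ for its indecomposable tilting characters. We collect the results in one statement.

**Theorem 6.3.** Let $p\ge N+2$.

1) The $\mathbf S^{(2)}$-modules form a highest weight category in characteristic zero, with standard characters $\chi^0_\lambda$ and exact translation functors. It has a form over $\mathbb Z_p[\zeta]$ whose reduction is the category of polynomial $GL_N$-modules in characteristic $p$.

2) Each $\vartheta^2_\lambda$ is a nonnegative integer combination of the $\theta^1_\mu$, and each modular tilting character $\operatorname{ch}T_k(\lambda)$ is one of the $\vartheta^2_\mu$. Moreover $\vartheta^2_{\kappa+p\nu}=\chi^0_\kappa\,(\theta^1_\nu)^{(1)}$.

3) If (L) holds, and in particular if $p$ is large, the simple characters of $\mathbf S^{(2)}$ are exactly the $\chi^2_\lambda$, $\lambda\in\Lambda$.

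*Proof.* Point 1) follows from Proposition 5.1 and §5.2, since $\mathcal O/(\Phi_p(t))=\mathbb Z_p[\zeta]$.

For the first combination in 2), apply Corollary 2.3 over the completed local ring of $\mathcal O$ at $(\Phi_p(t))$, and use Proposition 6.1. To write $\operatorname{ch}T_k(\lambda)$ as a nonnegative combination of the $\vartheta^2_\mu$, apply it over $\mathbb Z_p[\zeta]$. The formula comes from Proposition 5.5.

At $t=\zeta$ we have $\operatorname{ch}L_{t,K}(\nu)=\chi^1_\nu$. So 3) is Theorem 6.2 combined with (1). ∎

By (4), the restriction to polynomial weights is harmless: every dominant weight of $SL_N$ is obtained.

## Research Directions

The main remaining question is whether some object of generation $n$ reduces modulo $p$ to the representations of $G$, when $n\ge3$ or when $G$ is not of type $A$. Section 4 uses the single parameter carried by a cycle in the affine Dynkin diagram, and that parameter is spent on the second step.

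One would also like to compare the characters $\vartheta^2_\lambda$ with the antispherical canonical basis of Elias's realization at a root of unity. We expect them to agree, but have not proved it.
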